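# Logarithms of Fourier integral operators by linear algebra

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short proof of the theorem of Iantchenko and Sjöstrand on the existence and uniqueness of the logarithm of an elliptic semi-classical Fourier integral operator at a fixed point. Conjugation by the operator acts on jets of symbols by finite matrices, and it is enough to take the logarithms of these matrices.

*Résumé.* On donne une preuve courte du théorème de Iantchenko et Sjöstrand sur l'existence et l'unicité du logarithme d'un opérateur intégral de Fourier semi-classique elliptique en un point fixe. La conjugaison par cet opérateur agit sur les jets de symboles par des matrices finies, dont il suffit de prendre les logarithmes.

## 0. Introduction.

This note concerns the main theorem of Iantchenko and Sjöstrand [IaSj, Theorem 3.2]. It says that, under an arithmetic condition, an elliptic semi-classical Fourier integral operator has the form $e^{-iP/h}$ to infinite order at a fixed point of its canonical transformation. The real hyperbolic case is due to Iantchenko [Ia]. The resulting normal form was applied to inverse spectral problems in [IaSjZw].

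The proof in [IaSj], the only one we know in this generality, has three stages. A real Hamiltonian logarithm of the linearized transformation is built from a symplectic decomposition into generalized eigenspaces. A deformation of the transformation and an induction on the Taylor degree then give a real version of the Lewis–Sternberg theorem [St]. A deformation of the operator and an induction on the power of $h$ finally give $P$. Uniqueness takes two further deformations.

We replace these arguments by one fact about matrices: if the exponential function is injective on the union of the spectra of $X$ and $Y$, then a linear map that intertwines $e^X$ and $e^Y$ also intertwines $X$ and $Y$. Applied to the product of symbols, it shows that the logarithm of conjugation by the operator is a derivation, and Poincaré's lemma then produces $P$. Applied to the identity map, it gives uniqueness and the reality of the principal symbol. There is no deformation and no homological equation to solve. The linear and classical results come out as consequences.

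Let $\kappa$ be a germ of a smooth canonical transformation of $\mathbf R^{2n}$ with $\kappa(0)=0$. The hypothesis is that we are given an additive subgroup $M$ of $\mathbf C$ with

$$\overline M=M,\qquad M\cap 2\pi i\mathbf Z=\{0\},\qquad \operatorname{spec} d\kappa(0)\subset e^M. \tag{0.1}$$

In [IaSj] one chooses logarithms $\mu_j$ of the distinct eigenvalues of $d\kappa(0)$, compatibly with inversion and complex conjugation, and assumes that no integer combination of them is a non-zero element of $2\pi i\mathbf Z$. This is (0.1) for the group generated by the $\mu_j$. Jordan blocks, the eigenvalue $1$ and relations $\sum k_j\mu_j=0$ are all allowed. Theorem 3.1 below says that every elliptic Fourier integral operator associated to $\kappa$ equals $e^{-iP/h}$ to infinite order at the origin. Once the quadratic part of its principal symbol is fixed by $M$, the Taylor series of $P$ is unique modulo $2\pi h\mathbf Z$.

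Several ingredients are known. The closest earlier work is that of Colin de Verdière [CdV], which follows Duistermaat–Singer [DuSi] and Fedosov [Fe]. He lets Fourier integral operators act on the weighted Weyl algebra, as we do, and shows that an automorphism tangent to the identity is the exponential of an inner derivation. Our Lemma 2.1 uses his argument, which he credits to Boutet de Monvel. His result writes a general automorphism as a linear map times an exponential. Obtaining a single exponential is the step that needs (0.1).

For formal diffeomorphisms, logarithms have been studied since Lewis [Le]; see also [Pr]. Ribón [Ri] reproves an embedding theorem of Zhang [Zh], under a condition like (0.1), by taking the Jordan–Chevalley decomposition on jets and linearizing the semisimple part. The idea that a holomorphic logarithm of an automorphism is a derivation, under a spectral condition, is familiar from Banach algebras [ZM]. Our contribution is the observation that (0.1) makes this idea work on every jet space of the Weyl algebra, and that this proves the whole theorem.

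The note is organized as follows.

Section 1 contains the lemma on matrices.

Section 2 recalls the standard calculus and passes to Taylor series.

Section 3 proves the main theorem.

Section 4 adds the Birkhoff normal form, by the usual argument.

Section 5 treats operators depending on a parameter.

## 1. Review of some linear algebra.

Fix $M$ as in (0.1). The exponential function is injective on $M$. We call an endomorphism of a finite-dimensional complex vector space *admissible* if its spectrum lies in $M$.

**Lemma 1.1.** *a) An endomorphism $T$ with spectrum in $e^M$ equals $e^X$ for a unique admissible $X$.*

*b) Let $X,Y$ be admissible endomorphisms of spaces $E,F$, and let $L:E\to F$ be linear. If $Le^X=e^YL$, then $LX=YL$.*

**Proof.** Given a finite set $\Sigma\subset M$, define a holomorphic function $\ell$ near $e^\Sigma$ by taking, near $e^\mu$ with $\mu\in\Sigma$, the branch of the logarithm with value $\mu$ at that point. This is unambiguous by injectivity. We have $e^{\ell(w)}=w$ near $e^\Sigma$ and $\ell(e^z)=z$ near $\Sigma$. If $e^\Sigma$ contains the spectrum of $T$, then $\ell(T)$ is an admissible logarithm of $T$.

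For b), let $\Sigma$ contain the spectra of $X$ and $Y$, and let $f$ be a polynomial that agrees with $\ell$ to high order on $e^\Sigma$. Then $X=f(e^X)$ and $Y=f(e^Y)$, so $LX=YL$. The case $L=1$ is the uniqueness in a). □

Putting $X$ in triangular form shows that the eigenvalues of $X\otimes1+1\otimes X$ are sums of eigenvalues of $X$. The same holds for the vector field $X\rho\cdot\partial_\rho$ acting on the space $\mathcal P_m$ of homogeneous polynomials of degree $m$. Since $M$ is a group, both operators are admissible when $X$ is.

We write $\rho=(x,\xi)$, $\sigma=\sum d\xi_j\wedge dx_j$ and $H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$. Let $B$ be the admissible logarithm of $d\kappa(0)$, and put

$$p_0(\rho)=\tfrac12\sigma(\rho,B\rho). \tag{1.1}$$

By uniqueness, these are the $B$ and $p_0$ of [IaSj]. That $B$ is real and Hamiltonian will be seen in section 3.

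## 2. Equivalence and Taylor series.

Condition (0.1) plays no role in this section.

A *symbol* is a function $a(\rho;h)\sim\sum_{j\ge0}h^ja_j(\rho)$, the expansion holding in the space of functions bounded with all their derivatives. Functions given near $0$ are extended by means of a cutoff. We denote the $h$-Weyl quantization by $a^w$. For functions, maps and symbols, $\equiv$ means equality of the Taylor series at the origin, in all variables including $h$.

A *Fourier integral operator* associated to $\kappa$ is an operator

$$I(a,\phi)u(x)=h^{-\frac{n+d}2}\iint e^{i\phi(x,y,\theta)/h}a(x,y,\theta;h)u(y)\,dy\,d\theta,\qquad \theta\in\mathbf R^d. \tag{2.1}$$

Here $a$ is a classical amplitude of order $0$ supported near $0$, and $\phi$ is a real non-degenerate phase generating $\kappa$. As in [IaSj], all phases are normalized by $\phi(0)=0$, $\phi'(0)=0$. The operator is *elliptic* if $a_0(0)\ne0$. Operators are considered microlocally near the origin. We write $U\equiv\widetilde U$ if there are representations (2.1) with $a\equiv\widetilde a$ and $\phi\equiv\widetilde\phi$.

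We use the following facts of the standard calculus (see [DiSj], [GuSt], [Zw]).

**(F1)** An operator associated to $\kappa$ can be written with any phase generating $\kappa$. For $\kappa=\mathrm{id}$ one gets the operators $a^w$. Products, adjoints and microlocal inverses of elliptic operators are Fourier integral operators, associated to the composed or inverse transformations. The relation $\equiv$ is an equivalence relation compatible with these operations, and $a^w\equiv b^w$ precisely when $a\equiv b$.

**(F2)** (Egorov's theorem.) If $U$ is elliptic and associated to $\kappa$, then $U^{-1}a^wU=b^w$, where $b$ is a symbol with $b_0=a_0\circ\kappa$.

**(F3)** If $P$ has a real principal symbol $p=\mathcal O(\rho^2)$, then $e^{-itP/h}:=e^{-itP^w/h}$, $t\in\mathbf R$, is a smooth family of elliptic Fourier integral operators associated to $\exp tH_p$. Their classes modulo $\equiv$ depend only on the class of $P$.

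We recall why the assertions about $\equiv$ hold. Choose a real quadratic form $q(x,y)$ such that $\phi-q$ has a non-degenerate critical point at $0$; this is a transversality condition involving only $d\kappa(0)$. By stationary phase [Hö, section 7.7], the $h$-Fourier transform of $e^{-iq/h}$ times the kernel of (2.1) is, near $0$, a fixed power of $h$ times $be^{iS/h}$. The Taylor series of $(b,S)$ are determined by those of $(a,\phi)$. Together with Fourier inversion, this shows that $U\equiv\widetilde U$ precisely when $(b,S)\equiv(\widetilde b,\widetilde S)$, whatever phases are used. In a product, the amplitudes multiply and the phases add. In (F3), for small $t$, the eikonal and transport equations determine the Taylor series of the phase and amplitude from that of $P$, because the trajectory through $0$ is constant. The action along this trajectory vanishes, so the phase stays normalized. The group law gives all $t$.

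By Borel's lemma, symbols modulo $\equiv$ form the space $\mathcal W=\mathbf C[[x,\xi,h]]$. We use the same letter for a symbol and its series. Composition of operators induces the Moyal product

$$a\star b=e^{\frac h{2i}(\partial_\xi\cdot\partial_y-\partial_x\cdot\partial_\eta)}a(x,\xi;h)\,b(y,\eta;h)\big|_{(y,\eta)=(x,\xi)}.$$

Put $\delta_ab=\frac ih(a\star b-b\star a)$. Then $\delta_a$ is a derivation of $(\mathcal W,\star)$, and $\delta_ab=H_ab+\mathcal O(h)$. There is no remainder if $a$ or $b$ has degree at most $2$ in $\rho$. In particular,

$$\delta_ax_j=\partial_{\xi_j}a,\qquad \delta_a\xi_j=-\partial_{x_j}a. \tag{2.2}$$

Give $h^k\rho^\alpha$ the weight $2k+|\alpha|$, and let $\mathcal W_N$ consist of the series whose terms all have weight $\ge N$. If $a\in\mathcal W_N$ and $b\in\mathcal W_K$, then $a\star b\in\mathcal W_{N+K}$ and $\delta_ab\in\mathcal W_{N+K-2}$. Thus

$$J_N=\mathcal W/\mathcal W_N$$

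is a finite-dimensional algebra. Since $\rho_jb=\rho_j\star b-\frac h{2i}H_{\rho_j}b$, every $a\in\mathcal W_N$ with $N\ge1$ can be written

$$a=\sum_j\rho_j\star b_j+hc,\qquad b_j\in\mathcal W_{N-1},\quad c\in\mathcal W_{N-2}. \tag{2.3}$$

By iteration, $x$, $\xi$ and $h$ generate each unital algebra $J_N$.

A linear map of $\mathcal W$ is *filtered* if it preserves every $\mathcal W_N$. Such a map is the same thing as a compatible sequence of endomorphisms of the $J_N$, so its exponential is well defined.

By (F1) and (F2), the conjugation $a^w\mapsto U^{-1}a^wU$ by an elliptic $U$ induces an algebra automorphism $\Phi_U$ of $\mathcal W$. It depends only on the class of $U$, and

$$\Phi_Uh=h,\qquad \Phi_Ua=a\circ\kappa+\mathcal O(h). \tag{2.4}$$

Since $\Phi_U\rho_j\in\mathcal W_1$, (2.3) shows by induction on $N$ that $\Phi_U$ is filtered. For $P$ as in (F3), the symbol $a_t$ of $e^{itP/h}a^we^{-itP/h}$ satisfies $\partial_ta_t=\delta_Pa_t$. As $P\in\mathcal W_2$, this is a linear differential equation in each $J_N$. Hence

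$$\Phi_{e^{-iP/h}}=e^{\delta_P}. \tag{2.5}$$

**Lemma 2.1.** *Every filtered derivation $D$ of $\mathcal W$ with $Dh=0$ equals $\delta_P$ for some $P\in\mathcal W_2$ with $P|_{\rho=0}=0$.*

**Proof.** Put $u_j=Dx_j$ and $v_j=-D\xi_j$; these lie in $\mathcal W_1$. The commutator of two coordinates is a constant multiple of $h$, so $D$ annihilates it. By the Leibniz rule and (2.2), this says

$$\partial_{\xi_k}u_j=\partial_{\xi_j}u_k,\qquad \partial_{x_k}v_j=\partial_{x_j}v_k,\qquad \partial_{\xi_k}v_j=\partial_{x_j}u_k.$$

The form $\sum(v_j\,dx_j+u_j\,d\xi_j)$ is therefore closed. Its primitive $P$ vanishing at $\rho=0$ lies in $\mathcal W_2$. By (2.2), the filtered derivations $D$ and $\delta_P$ agree on $x,\xi,h$, hence on every $J_N$. □

**Lemma 2.2.** *If $U,V$ are elliptic and $\Phi_U=\Phi_V$, then $U\equiv e^{-i\gamma}V$ for a symbol $\gamma=\gamma(h)$ independent of $\rho$.*

**Proof.** The operator $T=V^{-1}U$ has $\Phi_T=1$. By (2.4), its canonical transformation is equivalent to the identity, so it is generated by a phase $S(x,\eta)-y\cdot\eta$ with $S\equiv x\cdot\eta$. Write $T$ with this phase and replace $S$ by $x\cdot\eta$. This gives $T\equiv c^w$ with $c$ elliptic at $0$.

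For every symbol $a$ we have $a^wT\equiv Ta^w$, so $c$ is central in $\mathcal W$. By (2.2), $c\in\mathbf C[[h]]$. Its constant term is non-zero, so $c=e^{-i\gamma}$ for some $\gamma\in\mathbf C[[h]]$. □

## 3. The logarithm of a Fourier integral operator.

Assume (0.1). We call a filtered map *admissible* if it is admissible on every $J_N$. We use the same word on $\mathcal W/h\mathcal W=\mathbf C[[\rho]]$, filtered by the order of vanishing. By Lemma 1.1 a), two admissible maps with the same exponential are equal.

Let $U$ be elliptic and associated to $\kappa$. Write $\Phi=\Phi_U$, and let $\Phi_N$ be the induced automorphism of $J_N$. For $f\in\mathcal P_m$, (2.4) gives

$$\Phi(h^kf)=h^k\big(f\circ e^B+\mathcal O(\rho^{m+1})+\mathcal O(h)\big). \tag{3.1}$$

Order the summands of $J_N=\bigoplus_{2k+m<N}h^k\mathcal P_m$ lexicographically by $(k,m)$. Then $\Phi_N$ is block triangular, and its diagonal blocks are the exponentials of the admissible operators $B\rho\cdot\partial_\rho$ on $\mathcal P_m$. Its spectrum therefore lies in $e^M$, and it has an admissible logarithm $D_N$.

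We apply Lemma 1.1 b) with $Y=D_N$ to three maps $L$.

1. Take the projection $J_{N+1}\to J_N$, with $X=D_{N+1}$. We find that the $D_N$ are compatible. They define an admissible map $D$ of $\mathcal W$ with $e^D=\Phi$.

2. Take the map $\mathbf C\to J_N$, $1\mapsto h$, with $X=0$. Since $\Phi h=h$, we find $Dh=0$.

3. Take the product $J_N\otimes J_N\to J_N$, with $X=D_N\otimes1+1\otimes D_N$. Here $e^X=\Phi_N\otimes\Phi_N$, so $Le^X=e^YL$ holds because $\Phi$ is multiplicative. We find $D(a\star b)=Da\star b+a\star Db$.

Lemma 2.1 now gives $P\in\mathcal W_2$ with $\delta_P=D$, so that

$$\Phi_U=e^{\delta_P}. \tag{3.2}$$

Put $p=P|_{h=0}=\mathcal O(\rho^2)$. Reducing modulo $h$, we see that $H_p$ is admissible on $\mathbf C[[\rho]]$ and that

$$e^{H_p}f=f\circ\kappa,\qquad f\in\mathbf C[[\rho]]. \tag{3.3}$$

Since $\kappa$ is real and $\overline M=M$, the operator $H_{\bar p}$ has the same two properties. Hence $H_{\bar p}=H_p$, and $p$ is real.

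Let $B'\rho\cdot\partial_\rho$ be the linear part of $H_p$. On linear forms modulo $\mathcal O(\rho^2)$, the operator $H_p$ acts as the transpose of $B'$. So $B'$ is admissible, and $e^{B'}=d\kappa(0)$ by (3.3). Thus $B'=B$. Euler's identity $\sigma(\rho,H_q)=2q$ for quadratic forms $q$ now gives

$$p=p_0+\mathcal O(\rho^3),\qquad H_{p_0}=B\rho\cdot\partial_\rho.$$

Choose any real smooth function with Taylor series $p$. Choose a symbol with Taylor series $P$ that has this function as its principal symbol. By (2.5) and (3.2), the operators $U$ and $e^{-iP/h}$ induce the same automorphism. Then (2.4) gives $\kappa\equiv\exp H_p$, and Lemma 2.2 gives

$$U\equiv e^{-i\gamma}e^{-iP/h}=e^{-i(P+h\gamma)/h}.$$

We rename $P+h\gamma$ as $P$. Since every $\kappa$ has an associated elliptic operator, we have proved both existence statements of the next theorem.

**Theorem 3.1** ([IaSj, Theorems 1.3 and 3.2]). *Let $\kappa$ satisfy (0.1), and define $p_0$ by (1.1).*

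*a) There is a real smooth function $p=p_0+\mathcal O(\rho^3)$ with $\kappa\equiv\exp H_p$. It is unique modulo $\mathcal O(\rho^\infty)$.*

*b) For every elliptic Fourier integral operator $U$ associated to $\kappa$, there is a symbol $P\sim p+hp_1+\cdots$ with*

$$U\equiv e^{-iP/h}.$$

*If also $U\equiv e^{-i\widetilde P/h}$, where $\widetilde P$ has a real principal symbol $p_0+\mathcal O(\rho^3)$, then $\widetilde P\equiv P+2\pi\nu h$ for some $\nu\in\mathbf Z$.*

**Proof of uniqueness.** Let $\widetilde P$ be any symbol with a real principal symbol $\widetilde p=p_0+\mathcal O(\rho^3)$. For $f\in\mathcal P_m$,

$$\delta_{\widetilde P}(h^kf)=h^k\big(B\rho\cdot\partial_\rho f+\mathcal O(\rho^{m+1})+\mathcal O(h)\big). \tag{3.4}$$

This is block triangular as in (3.1). Hence $\delta_{\widetilde P}$ is admissible, and so is its reduction $H_{\widetilde p}$.

If $\kappa\equiv\exp H_{\widetilde p}$, then $H_{\widetilde p}$ satisfies (3.3). Hence $H_{\widetilde p}=H_p$ on $\mathbf C[[\rho]]$, and $\widetilde p\equiv p$.

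If $U\equiv e^{-i\widetilde P/h}$, then $e^{\delta_{\widetilde P}}=\Phi_U$ by (2.5), so $\delta_{\widetilde P}=\delta_P$. By (2.2), and since $\widetilde p(0)=p(0)$, we get $\widetilde P\equiv P+h\beta(h)$. Now (F3) gives $U\equiv e^{-i\beta}U$. Thus $e^{-i\beta}=1$ in $\mathbf C[[h]]$, which forces the series $\beta$ to be a constant in $2\pi\mathbf Z$. □

*Remark.* As in [IaSj], uniqueness implies that $U^*U\equiv1$ exactly when $\overline P\equiv P$. Indeed $(U^*)^{-1}\equiv e^{-i\overline P/h}$, and the purely imaginary series $\overline P-P$ can equal $2\pi\nu h$ only if $\nu=0$.

## 4. The normal form.

For completeness we derive the second result of [IaSj]. The argument is the standard induction on the weight (compare [Sj], [ChVu]), and we claim no novelty for it.

Let $P$ have a real principal symbol $p=p_0+\mathcal O(\rho^3)$. Here $p_0$ is any real quadratic form whose Hamilton matrix has eigenvalues $\pm\mu_1,\dots,\pm\mu_n$ such that

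$$\mu_1,\dots,\mu_n\ \text{ are linearly independent over }\mathbf Z. \tag{4.1}$$

The $2n$ eigenvalues are then distinct, and $p_0=\sum\mu_jz_j\zeta_j$ in suitable complex linear symplectic coordinates. We have

$$H_{p_0}(h^kz^\alpha\zeta^\beta)=\mu\cdot(\alpha-\beta)\,h^kz^\alpha\zeta^\beta.$$

So $\mathcal W$ is the direct sum of the range of $H_{p_0}$ and its kernel. The elements of the kernel are called *resonant*; they are the series in $h$ and the $z_j\zeta_j$. This splitting and the inverse of $H_{p_0}$ on its range preserve each $h^k\mathcal P_m$ and commute with complex conjugation.

Suppose that $G\in\mathcal W_3$ and that the terms of $e^{\delta_G}P$ of weight less than $N$ are resonant. For $N=3$ this holds with $G=0$, since $P=p_0+ch$ modulo $\mathcal W_3$ for a constant $c$. Write the term of weight $N$ as $r+H_{p_0}g$, where $r$ is resonant and $g$ is in the range, both of weight $N$. Counting weights gives

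$$e^{\delta_{G+g}}P=e^{\delta_G}P-H_{p_0}g\quad\bmod\mathcal W_{N+1}.$$

Replacing $G$ by $G+g$ therefore advances $N$ by one. In the limit, $e^{\delta_G}P$ is resonant.

At every step $G|_{h=0}$ is real, because modulo $h$ the construction involves only $p$ and Poisson brackets. If $P$ is real then so is $G$, because $\overline{a\star b}=\bar b\star\bar a$ makes $\delta_ab$ real for real $a,b$. Choose a symbol $G$ with the same reality properties and put $V=e^{-iG/h}$. By (2.5), the symbol of $V^{-1}P^wV$ has the series $e^{\delta_G}P$.

Let $\iota_1,\dots,\iota_n$ be any real basis of the resonant quadratic forms. These actions are quadratic and Poisson commute, so they commute for $\star$. The Moyal monomial $\iota^{\star\alpha}$ is resonant, since $H_{p_0}=\delta_{p_0}$ is a derivation. It has weight $2|\alpha|$ and equals $\iota^\alpha$ modulo $h$. Proceeding by powers of $h$, we can therefore write every resonant series as $\sum F_{\alpha,k}h^k\iota^{\star\alpha}$. We denote the corresponding class of operators by $F(I_1,\dots,I_n;h)$, where $I_j=\iota_j^w$. We have proved:

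**Theorem 4.1** ([IaSj, Theorem 4.4]). *Under (4.1), there is an elliptic Fourier integral operator $V$, with canonical transformation $\rho+\mathcal O(\rho^2)$, such that*

$$V^{-1}P^wV\equiv(p_0+R)^w\equiv F(I_1,\dots,I_n;h),$$

*where $R$ is resonant with principal symbol $\mathcal O(\rho^3)$. If $P$ is real, $V$ can be taken unitary.*

If $U\equiv e^{-iP/h}$, then (F1) and (F3) give $V^{-1}UV\equiv e^{-iF(I_1,\dots,I_n;h)/h}$.

When $p$ is already resonant, the construction gives $G|_{h=0}=0$, and $V$ can be taken pseudodifferential. After a preliminary unitary conjugation, the canonical transformation of $V$ can thus be prescribed to be any $\chi=\rho+\mathcal O(\rho^2)$ for which $p\circ\chi$ is resonant.

## 5. Dependence on a parameter.

Let $U^s=I(a^s,\phi^s)$ be a smooth family of elliptic operators, for $s$ near $0$ in $\mathbf R$, with normalized phases and with $\kappa^s(0)=0$. We assume (0.1) only for $\kappa^0$, and define $B$ and $p_0$ from $\kappa^0$. The relation $\equiv$ now refers to Taylor series in $s$ as well. The facts (F1)–(F3) hold for families, for the same reasons.

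Replace $\mathcal W$ by $\mathcal W[[s]]$, where $s$ is central and has weight $2$. Sections 2 and 3 need the following changes.

1. Formula (2.3) acquires a term $sc'$ with $c'\in\mathcal W_{N-2}$, and $s$ joins the generators. We have $\Phi s=s$. In Lemma 2.1 we also assume $Ds=0$, which in section 3 follows in the same way as $Dh=0$.

2. The remainders in (3.1) and (3.4) acquire a term $\mathcal O(s)$. We order the spaces $h^ks^l\mathcal P_m$ by $(k+l,m)$. The diagonal blocks are unchanged.

3. The reality argument takes place in $\mathbf C[[\rho,s]]$, and the quadratic part is identified at $s=0$. The scalars $\gamma$ and $\beta$ lie in $\mathbf C[[h,s]]$, where $e^{-i\beta}=1$ still forces $\beta\in2\pi\mathbf Z$.

4. To use (F3) we need $p^s=\mathcal O(\rho^2)$. Let $L$ be the map from $J_N$ to truncated series in $s$ obtained by setting $\rho=0$ and $h=0$. Since $\kappa^s(0)=0$, we have $L\Phi_N=L$. Lemma 1.1 b) with $Y=0$ gives $LD_N=0$. By (2.2), this says that $\partial_\rho p^s(0)=0$ as a series in $s$. Lemma 2.1 also gives $p^s(0)=0$. We choose a smooth representative with both properties.

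The proof of Theorem 3.1 then gives:

**Theorem 5.1** ([IaSj, Theorem 5.1]). *There is a smooth family $P^s$, with real principal symbols $p^s=p_0+\mathcal O(\rho^3)+\mathcal O(s\rho^2)$, such that $U^s\equiv e^{-iP^s/h}$ and $\kappa^s\equiv\exp H_{p^s}$ as families. It is unique modulo $\equiv$ and $2\pi h\mathbf Z$.*

By Theorem 3.1, $P^0$ can be made equal to any given logarithm of $U^0$ of the kind described there, by adding a flat symbol and an element of $2\pi h\mathbf Z$.

If $p_0$ satisfies (4.1), section 4 applies as well, since $P^s=p_0+ch$ modulo $\mathcal W_3$. At each step $G|_{h=0}$ is real and $\mathcal O(\rho^2)$, because Poisson brackets preserve these properties. We obtain a smooth family $V^s$, unitary if $P^s$ is real, with

$$(V^s)^{-1}(P^s)^wV^s\equiv F(I_1,\dots,I_n;s,h).$$

## References.

[CdV] Y. Colin de Verdière, *An extension of the Duistermaat–Singer theorem to the semi-classical Weyl algebra*, arXiv:0902.3084.

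[ChVu] L. Charles, S. Vũ Ngọc, *Spectral asymptotics via the semiclassical Birkhoff normal form*, Duke Math. J. 143 (2008), 463–511.

[DiSj] M. Dimassi, J. Sjöstrand, *Spectral asymptotics in the semi-classical limit*, London Math. Soc. Lecture Note Ser. 268, Cambridge Univ. Press, 1999.

[DuSi] J. J. Duistermaat, I. M. Singer, *Order-preserving isomorphisms between algebras of pseudo-differential operators*, Comm. Pure Appl. Math. 29 (1976), 39–47.

[Fe] B. Fedosov, *Deformation quantization and index theory*, Akademie Verlag, 1996.

[GuSt] V. Guillemin, S. Sternberg, *Semi-classical analysis*, International Press, 2013.

[Hö] L. Hörmander, *The analysis of linear partial differential operators I*, Grundlehren 256, Springer, 1983.

[Ia] A. Iantchenko, *La forme normale de Birkhoff pour un opérateur intégral de Fourier*, Asymptotic Analysis 17 (1998), 71–92.

[IaSj] A. Iantchenko, J. Sjöstrand, *Birkhoff normal forms for Fourier integral operators II*, Amer. J. Math. 124 (2002), 817–850; arXiv:math/0111134.

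[IaSjZw] A. Iantchenko, J. Sjöstrand, M. Zworski, *Birkhoff normal forms in semi-classical inverse problems*, Math. Res. Lett. 9 (2002), 337–362.

[Le] D. C. Lewis, *On formal power series transformations*, Duke Math. J. 5 (1939), 794–805.

[Pr] C. Praagman, *Iterations and logarithms of formal automorphisms*, Aequationes Math. 30 (1986), 151–160.

[Ri] J. Ribón, *Embedding smooth and formal diffeomorphisms through the Jordan–Chevalley decomposition*, arXiv:1107.3601.

[Sj] J. Sjöstrand, *Semi-excited states in non-degenerate potential wells*, Asymptotic Analysis 6 (1992), 29–43.

[St] S. Sternberg, *Infinite Lie groups and the formal aspects of dynamical systems*, J. Math. Mech. 10 (1961), no. 3.

[Zh] X. Zhang, *The embedding flows of $C^\infty$ hyperbolic diffeomorphisms*, J. Differential Equations 250 (2011), 2283–2298.

[ZM] G. Zeller-Meier, *Sur les automorphismes des algèbres de Banach*, C. R. Acad. Sci. Paris Sér. A 264 (1967), 1131–1132.

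[Zw] M. Zworski, *Semiclassical analysis*, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.
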